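\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{(proj)}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}[1]{{\downarrow}_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Hypotheses}
\numberwithin{equation}{section}

\begin{document}

\title[Endo-trivial modules by counting involutions]
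{Endo-trivial modules and dihedral Sylow 2-subgroups:\\
a proof by counting involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $2$, and suppose
that the Sylow $2$-subgroups of the finite group $G$ are dihedral of order at
least $8$. Koshitani and Lassueur showed that an indecomposable torsion
endo-trivial $kG$-module is one-dimensional, unless $G/O_{2'}(G)\cong\fA_6$
and the module is simple of dimension $9$. Their proof goes case by case
through the Gorenstein--Walter classification. We give a short proof of their
theorem which does not use this classification, Schur multipliers or character
tables. It counts products of two involutions and compares two sums of four
fractions with $3/5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of even order, $P$ a Sylow $2$-subgroup of $G$, and
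$k$ an algebraically closed field of characteristic $2$. A $kG$-module $V$ is
\emph{endo-trivial} if $\End_k(V)$ is the direct sum of the trivial module and
a projective module. Taken up to projective summands, these modules form an
abelian group $T(G)$ under the tensor product. Its torsion subgroup $TT(G)$
contains the group $X(G)$ of one-dimensional modules.

The notion is due to Dade \cite{Da78}. Since $T(P)$ is known, the main
difficulty in finding $TT(G)$ lies in the subgroup
$$K(G):=\ker\bigl(T(G)\longrightarrow T(P)\bigr),$$
where the map is restriction. Grodal \cite{Gr23} has described $K(G)$ in terms
of local subgroups, but deciding whether $K(G)=X(G)$ still requires global
information on $G$. For dihedral $P$ the answer is the main theorem of
Koshitani and Lassueur \cite[Theorem 1.2]{KL16}, and the purpose of this note
is to give a simpler proof of it.

\begin{thm}[Koshitani--Lassueur]\label{Main}
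Suppose that $P$ is dihedral of order at least $8$, and put
$\overline G:=G/O_{2'}(G)$.
\begin{enumerate}[\rm(a)]
\item If $\overline G\ncong\fA_6$, then $TT(G)=X(G)$.
\item If $\overline G\cong\fA_6$ and $TT(G)\neq X(G)$, then every
indecomposable endo-trivial module $V$ with $[V]\in TT(G)\setminus X(G)$ is
simple of dimension $9$, and $TT(G)/X(G)$ is an elementary abelian $3$-group.
\end{enumerate}
\end{thm}

Part of our argument applies to arbitrary Sylow $2$-subgroups and gives the
following statement, for which we know no earlier reference.

\begin{thm}\label{IndexTwo}
If $G$ has a subgroup $G_0$ of index $2$ such that $G_0$ and $G\setminus G_0$
both contain involutions, then $K(G)=X(G)$.
\end{thm}

The proof of Theorem~\ref{Main} in \cite{KL16} starts from the
Gorenstein--Walter classification \cite{GW65} and distinguishes eight cases.
It passes from $G$ to $\overline G$ by means of twisted group algebras,
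Bender's theorem on strongly embedded subgroups \cite{Be71} and a theorem of
Navarro and Robinson \cite{NR12}. It then computes Schur multipliers, and
treats triple covers from their character tables and decomposition matrices.
The passage to $\overline G$ was later generalized by Lassueur and Th\'evenaz
\cite{LT17}, and Grodal's formulas can replace individual computations. On
that route one still has to go through the Gorenstein--Walter list, as is also
done in the recent work \cite{KLTY26} on blocks of these groups.

None of these results is used here. By Theorem~\ref{IndexTwo} we may assume
that $G$ has no subgroup of index $2$. A class in $K(G)$ is then determined by
a linear character $\lambda$ of odd order of an involution centralizer. From
$\lambda$ we induce a generalized character
$\eps_1\psi_1+\dots+\eps_4\psi_4$ of degree $0$, with signs $\eps_i$ and
irreducible $\psi_i$. The key observation is that
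$$\frac{\eps_1}{\psi_1(1)}+\dots+\frac{\eps_4}{\psi_4(1)}$$
does not depend on $\lambda$, because it counts products of involutions and
$\lambda$ is trivial on involutions. For $\lambda=1$ the sum exceeds $3/5$.
So for every $\lambda$ one of the $\psi_i$ has degree $1$ or $3$. Degree $1$
gives a one-dimensional module, and degree $3$ leads to the exceptional case.

The counting technique itself is classical. It goes back to Brauer and Fowler
\cite{BF55} and Suzuki \cite{Su59}, and it is one of the tools behind
\cite{GW65}. The character values in Lemma~\ref{Four}(a) are familiar from
Brauer's work on dihedral blocks \cite{Br74}, and Lemma~\ref{Small} ends with
a variant of \cite[Theorem 7.10]{Is76}. We prove what we need of these facts.
Our contribution is to compare the count for $\lambda$ with the count for the
trivial character, and to use this comparison in place of the classification.

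After fixing notation in \S2, we list the results that we quote in \S3.
Theorem~\ref{IndexTwo} is proved in \S4. The count is carried out in \S5, and
\S6 completes the proof of Theorem~\ref{Main}.

\section{Notation}

We keep $G$, $P$ and $k$ as above. Modules are finite-dimensional, and
$\proj$ stands for a projective module, possibly zero. The class of $V$ in
$T(G)$ is $[V]$, and $T(G)$ is written additively. Each class contains a
unique indecomposable module up to isomorphism.

Ordinary and Brauer characters are taken with respect to a splitting
$2$-modular system with residue field $k$, and are regarded as complex-valued.
We identify one-dimensional $kG$-modules with linear characters of odd order.
The inner product of characters is $(\ ,\ )$, and the \emph{norm} of $\theta$
is $(\theta,\theta)$. Restriction to a subgroup $L$ is denoted by $\res{L}$.

\section{Preliminary results}

\subsection{Endo-trivial modules}
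We use two standard facts about $T(G)$.
\begin{enumerate}
\item[\textbf{(T1)}] If $N_G(P)\leq L\leq G$, then restriction
$T(G)\to T(L)$ is injective. This follows from the Green correspondence, see
\cite[Proposition 2.6]{CMN06}.
\item[\textbf{(T2)}] If $P$ is dihedral of order at least $8$, then $T(P)$ is
torsion-free \cite[Theorem 5.4]{CT00}.
\end{enumerate}

If $[V]\in K(G)$, then $V\res{Q}\cong k\oplus(\text{free})$ for every
$2$-subgroup $Q$ of $G$. In particular $V$ is a direct summand of the
permutation module $\Ind_P^G(V\res{P})$. Such summands lift uniquely to
summands of permutation lattices \cite[Theorem 4.8.9]{NT89}. We write $\chi_V$
for the character of the lift. The next lemma is well known, compare
\cite[Lemma 2.6]{MT07} and \cite[Theorem 2.2]{LM15}.

\begin{lem}\label{Local}
Let $[V]\in K(G)$.
\begin{enumerate}[\rm(a)]
\item If $L\leq G$ and $O_2(L)\neq1$, then $V\res{L}\cong\lambda_L\oplus\proj$
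with $\lambda_L\in X(L)$, and $\chi_V(g)=\lambda_L(g)$ for all $g\in L$ of
even order.
\item If $g\in G$ has even order, then $|\chi_V(g)|=1$. If moreover $g$ is an
involution or a product of two involutions, then $\chi_V(g)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $Q$ be a Sylow $2$-subgroup of $L$. The module $V\res{L}$ has exactly
one non-projective indecomposable summand $U$, and
$U\res{Q}\cong k\oplus(\text{free})$. Hence $U$ is a summand of
$\Ind_Q^L(k)$, on which $O_2(L)$ acts trivially. So $U\res{Q}$ has no free
summand and $\dim U=1$. The formula for $\chi_V$ follows from the uniqueness
of lifts, since projective characters vanish on elements of even order.

(b) Apply (a) to $L=\langle g\rangle$. If $g=ab$ with involutions $a$ and $b$,
apply it to $L=\langle a,b\rangle$, which centralizes the involution in
$\langle g\rangle$. A linear character of odd order is trivial on a group
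generated by involutions.
\end{proof}

By (T1) and Lemma~\ref{Local}(a), $K(G)$ embeds in the finite group
$X(N_G(P))$. So by (T2) we have $TT(G)=K(G)$ when $P$ is dihedral of order at
least $8$.

\subsection{Characters and small simple groups}
Class sums act as scalars in irreducible representations. Hence for
$\psi\in\Irr(G)$ and $a,t\in G$,
\begin{equation}\label{Average}
\frac1{|t^G|}\sum_{b\in t^G}\psi(ab)=\frac{\psi(a)\psi(t)}{\psi(1)}.
\end{equation}

We need Brauer's second main theorem \cite[Theorem 5.2]{Na98} in the following
form. Let $z\in G$ be an involution, $C=C_G(z)$ and $\psi\in\Irr(G)$. Define
numbers $d_\varphi$ by
$$\psi(zx)=\sum_{\varphi\in\IBr(C)}d_\varphi\,\varphi(x)
\qquad(x\in C\text{ of odd order}).$$
Let $\omega_\psi$ and $\omega_\varphi$ be the $k$-valued central characters of
the blocks of $\psi$ and $\varphi$, and let $\Br:Z(kG)\to Z(kC)$ delete the
terms outside $C$. Then
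\begin{equation}\label{Brauer}
d_\varphi\neq0\quad\Longrightarrow\quad\omega_\psi=\omega_\varphi\circ\Br .
\end{equation}

Finally, the non-abelian simple groups of order less than $500$ are $\fA_5$,
$\PSL(2,7)$ and $\fA_6$. This is due to H\"older \cite{Ho92} and Cole
\cite{Co93}.

\section{Groups with a subgroup of index 2}

\begin{proof}[Proof of Theorem~\ref{IndexTwo}]
Let $[V]\in K(G)$, put $\chi:=\chi_V$, and let $s$ be the non-trivial
character of $G/G_0$. Elements outside $G_0$ have even order, so
$\chi-s\chi$ has norm $2$ by Lemma~\ref{Local}(b). It also has degree $0$, and
multiplication by $s$ changes its sign. Hence $\chi-s\chi=\psi-s\psi$ for some
$\psi\in\Irr(G)$. In other words, $\psi=\chi$ on $G\setminus G_0$.

Choose involutions $z\in G_0$ and $t\notin G_0$. By Lemma~\ref{Local}(b) we
have $\psi(t)=1$ and $\psi(zb)=1$ for all $b\in t^G$. So \eqref{Average} gives
$\psi(z)=\psi(1)$, and $N:=\ker\psi$ has even order.

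Put $L:=N_G(P\cap N)$. Then $N_G(P)\leq L$ and $O_2(L)\neq1$. The Frattini
argument gives $G=NL$, so $\psi\res{L}$ is irreducible. By
Lemma~\ref{Local}(a),
$$\psi\res{L}-(s\psi)\res{L}=\lambda_L-(s\res{L})\lambda_L,$$
and the right-hand side is non-zero because $L\not\leq G_0$. Thus
$\psi\res{L}=\lambda_L$. So $\lambda_L$ extends to $G$, and $[V]\in X(G)$ by
(T1).
\end{proof}

\begin{cor}\label{DihedralIndexTwo}
If $P$ is dihedral of order at least $8$ and $G$ has a subgroup $G_0$ of index
$2$, then $K(G)=X(G)$.
\end{cor}

\begin{proof}
As $P$ is generated by involutions, one of them lies outside $G_0$. The
central involution of $P$ lies in $[P,P]\leq G_0$.
\end{proof}

\section{Groups with dihedral Sylow 2-subgroups}\label{sec:count}

\begin{ass}\label{Hyp}
The group $P$ is dihedral of order at least $8$, the group $G$ has no subgroup
of index $2$, and $V$ is an indecomposable endo-trivial $kG$-module with
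$[V]\in K(G)$.
\end{ass}

We assume this throughout the section. Let $Y$ be the cyclic subgroup of index
$2$ in $P$, let $z$ be its involution, and put $C:=C_G(z)\geq N_G(P)$. By
Thompson's transfer lemma every involution of $G$ is conjugate into $Y$. So the
set $\cI$ of involutions is one conjugacy class, and $|\cI|=|G:C|$.

The only subgroups of $P$ with non-trivial automorphisms of odd order are the
four-groups, and they contain $z\in Z(C)$. Hence $C$ has a normal
$2$-complement $R$ by Frobenius' theorem (see also \cite[\S7.7]{Go68}). We
regard characters of $P\cong C/R$ as characters of $C$. Let
$\lambda:=\lambda_C$ be as in Lemma~\ref{Local}(a). It is trivial on $P$.

Let $\sigma$ be the character of order $2$ of $Y$, and put
$\cM:=\Irr(Y)\setminus\{1,\sigma\}$. For $1\neq\mu\in\Irr(Y)$ define
$$\alpha_\mu:=\lambda\cdot\Ind_Y^P(1-\mu),\qquad
\theta_\mu:=\Ind_C^G(\alpha_\mu).$$
Thus $\theta_\mu=\theta_{\bar\mu}$, and $\alpha_\mu$ vanishes outside
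$D:=RY\setminus R$. Since $z$ is the only involution in $RY$, it is a power of
every element of $D$. Therefore $D\cap D^g=\emptyset$ for $g\notin C$. It
follows that $\theta_\mu=\alpha_\mu$ on $D$ and that
$(\theta_\mu,\theta_\nu)=(\alpha_\mu,\alpha_\nu)$, see
\cite[Lemma 7.7]{Is76}. Computing in $P$, we get
\begin{equation}\label{Theta}
\theta_\mu(1)=0,\qquad\theta_\mu(z)=2-2\mu(z),\qquad
(\theta_\mu,\theta_\nu)=2+\delta_{\mu,\nu}+\delta_{\mu,\bar\nu}.
\end{equation}

For $\psi\in\Irr(G)$ put
$\eta_\psi:=\sum_{\zeta\in\Irr(P)}(\psi\res{C},\lambda\zeta)\,\zeta$, so that
$\lambda\eta_\psi$ is the part of $\psi\res{C}$ lying over $\lambda\res{R}$.
Frobenius reciprocity gives
\begin{equation}\label{Reciprocity}
(\psi,\theta_\mu)=(\eta_\psi\res{Y},1-\mu),\quad\text{and hence}\quad
\eta_\psi(z)=-\sum_{\mu\neq1}(\psi,\theta_\mu)\,\mu(z),
\end{equation}
because $\sum_{\mu\in\Irr(Y)}\mu(z)=0$.

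The next lemma adapts a standard proof of Brauer's third main theorem, which
corresponds to the case $V=k$. Compare \cite[Chapter 6]{Na98}.

\begin{lem}\label{Value}
If $\psi\in\Irr(G)$ and $\eta_\psi(z)\neq0$, then $\psi(z)=\eta_\psi(z)$.
\end{lem}

\begin{proof}
The elements of odd order in $C$ are those of $R$, and $z$ is central in $C$.
So in the notation of \eqref{Brauer} we have $d_\lambda=\eta_\psi(z)\neq0$. It
suffices to show that $d_\varphi=0$ for $\varphi\neq\lambda$. Put
$$\gamma:=\sum_{g\in G\text{ of odd order}}\tr(g^{-1},V)\,g\ \in Z(kG).$$
For $x\in R$ we have $\tr(x,V)=\tr(zx,V)=\lambda(x)$ in $k$, by
Lemma~\ref{Local}(a). Hence $\Br(\gamma)=\sum_{x\in R}\lambda(x^{-1})x$. This
element acts as $1$ on $\lambda$. It acts as $0$ on every other simple
$kC$-module, because $C/R$ is a $2$-group. So if $d_\varphi\neq0$, then
\eqref{Brauer} gives
$\omega_\varphi(\Br\gamma)=\omega_\psi(\gamma)=\omega_\lambda(\Br\gamma)=1$,
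and $\varphi=\lambda$.
\end{proof}

For a generalized character $\theta$ of $G$ put
$$S(\theta):=\sum_{\psi\in\Irr(G)}(\theta,\psi)\,\frac{\psi(z)^2}{\psi(1)}.$$

\begin{lem}\label{Count}
For $1\neq\mu\in\Irr(Y)$ we have
$$|\cI|\,S(\theta_\mu)=\sum_{a,b\in\cI\cap C}\Ind_Y^P(1-\mu)(ab).$$
In particular $S(\theta_\mu)$ does not depend on $V$. Moreover it has the same
value for all $\mu\in\cM$.
\end{lem}

\begin{proof}
By \eqref{Average} and the formula for an induced character,
$$|\cI|^2S(\theta_\mu)=\sum_{a,b\in\cI}\theta_\mu(ab)
=|G:C|\sum_{a,b\in\cI,\ ab\in D}\alpha_\mu(ab).$$
If $ab\in D$, then $a$ and $b$ invert $ab$ and so centralize its power $z$.
Since $\lambda(a)=\lambda(b)=1$, the formula follows.

For $\mu\in\cM$ the character $\Ind_Y^P(\mu)$ is irreducible of degree $2$ and
vanishes on all involutions of $C$ except $z$. So the central element
$\sum_{a\in\cI\cap C}a$ acts as the scalar $\mu(z)=\pm1$ in the corresponding
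representation. Thus $\sum_{a,b\in\cI\cap C}\Ind_Y^P(\mu)(ab)=2$ for every
$\mu\in\cM$.
\end{proof}

By \eqref{Theta}, $\theta_\sigma$ has norm $4$ and degree $0$. Hence
$$\theta_\sigma=\eps_1\psi_1+\eps_2\psi_2+\eps_3\psi_3+\eps_4\psi_4$$
with distinct $\psi_i\in\Irr(G)$ and signs $\eps_i$. Write
$\eta_i:=\eta_{\psi_i}$.

\begin{lem}\label{Four}
Let $1\leq i\leq4$.
\begin{enumerate}[\rm(a)]
\item The number $(\psi_i,\theta_\mu)$ is the same for all $\mu\in\cM$, and
$\psi_i(z)=\eta_i(z)=\pm1$. In particular $\psi_i(1)$ is odd.
\item If $\psi_i(1)\leq3$, then $\psi_i\res{C}=\lambda\eta_i$, $\det\eta_i=1$
and $\eps_i=1$. If $\psi_i(1)=3$, then $|P|=8$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{Reciprocity},
$$\eta_i(z)=-\eps_i-\sum_{\mu\in\cM}(\psi_i,\theta_\mu)\,\mu(z).$$
The terms for $\mu$ and $\bar\mu$ are equal, so $\eta_i(z)$ is odd. By
Lemma~\ref{Value} it equals $\psi_i(z)$.

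If $|Y|=4$, there is only one $\theta_\mu$ with $\mu\in\cM$. If $|Y|>4$, both
signs occur as $\mu(z)$ with $\mu\in\cM$. So for the first assertion it is
enough to compare $\mu,\nu\in\cM$ with $\mu(z)=1$ and $\nu(z)=-1$. By
\eqref{Theta} we have $\theta_\nu-\theta_\mu=\xi-\xi'$, where
$\xi,\xi'\in\Irr(G)$ have the same degree and $\xi(z)-\xi'(z)=4$.
Lemma~\ref{Count} gives $\xi(z)^2=\xi'(z)^2$, so $\xi(z)=2$ and $\xi'(z)=-2$.
As $\psi_i(z)$ is odd, $\psi_i$ is neither $\xi$ nor $\xi'$. Hence
$(\psi_i,\theta_\mu)=(\psi_i,\theta_\nu)$.

Call the common value $c_i$. By \eqref{Theta} we have $\sum_jc_j^2\leq3$ and
$\sum_j\eps_jc_j=2$, which forces $c_i\in\{0,\eps_i\}$. Since
$\sum_{\mu\in\cM}\mu(z)=-2$, we obtain $\eta_i(z)=2c_i-\eps_i=\pm1$.

(b) As $G$ has no subgroup of index $2$, the character $\det\psi_i$ is trivial
on $P$. If $\psi_i(1)=1$, then $\eta_i=1$ because $\eta_i(z)\neq0$. If
$\psi_i(1)=3$, then the eigenvalues of $z$ have sum $\pm1$ and product $1$, so
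$\eta_i(z)=-1$. Thus $\eta_i$ is the sum of a linear character and a character
$\Ind_Y^P(\mu)$ with $\mu(z)=-1$.

In both cases $\eta_i(1)=\psi_i(1)$, so $\psi_i\res{C}=\lambda\eta_i$ and
$\det\eta_i=1$. It follows that $\eta_i\res{Y}$ is $1$ or $1+\mu+\bar\mu$,
respectively, and \eqref{Reciprocity} gives $\eps_i=1$. In the second case it
also gives $(\psi_i,\theta_\mu)=0$, and $(\psi_i,\theta_\nu)=1$ for all
$\nu\in\cM\setminus\{\mu,\bar\mu\}$. By (a) there is no such $\nu$, so
$|Y|=4$.
\end{proof}

\begin{prop}\label{Key}
We have $S(\theta_\sigma)>3/5$. If $\dim V>1$, then $3[V]\in X(G)$, $|P|=8$
and $R\leq O_{2'}(G)$.
\end{prop}

\begin{proof}
By Lemma~\ref{Four}(a) and \eqref{Theta},
$$S(\theta_\sigma)=\sum_{i=1}^4\frac{\eps_i}{\psi_i(1)}
\qquad\text{and}\qquad\sum_{i=1}^4\eps_i\psi_i(1)=0.$$
Suppose first that $V=k$. Then $(\theta_\sigma,1_G)=1$, so one term of the
first sum is $1$. By Lemma~\ref{Four}, each $\psi_i$ with $\eps_i=-1$ has
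degree at least $5$. The second equation shows that there are at most two of
them. Hence $S(\theta_\sigma)>1-\frac15-\frac15=\frac35$. By
Lemma~\ref{Count}, this inequality holds for every $V$.

Now let $\dim V>1$. At least one $\eps_i$ is negative, so if all four degrees
were at least $5$ we would have $S(\theta_\sigma)<3/5$. Thus some
$\psi=\psi_i$ has degree $1$ or $3$. By Lemma~\ref{Four}(b), $\det\psi$
restricts to $\lambda^{\psi(1)}$ on $C$. So $\psi(1)[V]\in X(G)$ by (T1).
Therefore $\psi(1)=3$, and $|P|=8$ by Lemma~\ref{Four}(b).

Consider the normal subgroup of elements which act as scalars in a
representation affording $\psi$. It contains $R$, since
$\psi\res{C}=\lambda\eta_i$. It does not contain $z$, since $\psi(z)=\pm1$. So
it contains no involution, and it has odd order.
\end{proof}

\begin{ex}
The following illustration is not needed for the proof. For $G=3.\fA_6$, the
trivial module and a $9$-dimensional endo-trivial module give the two sums
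$$1+\frac19-\frac15-\frac15\;=\;\frac{32}{45}\;=\;
\frac13+\frac13+\frac19-\frac1{15}.$$
\end{ex}

\section{Torsion endo-trivial modules in the dihedral case:
Proof of Theorem~\ref{Main}}

We keep Hypotheses~\ref{Hyp} and the notation of \S\ref{sec:count}. Bars
denote images in $\overline G=G/O_{2'}(G)$.

\begin{lem}\label{Small}
If $\dim V>1$, then $\overline G\cong\PSL(2,7)$ or $\overline G\cong\fA_6$.
\end{lem}

\begin{proof}
Since $O_{2'}(G)$ has odd order, $C_{\overline G}(\bar z)=\overline C$. By
Proposition~\ref{Key} this is $\overline P$, which has order $8$. In
particular $\overline P$ is self-normalizing. A non-trivial normal subgroup of
$\overline G$ has even order, so it contains all involutions, and hence
$\overline P$. By the Frattini argument it is $\overline G$. Thus
$\overline G$ is simple.

Now apply Lemma~\ref{Count} and Proposition~\ref{Key} to $\overline G$ and its
trivial module. The function $\Ind_Y^P(1-\sigma)$ has value $4$ on the two
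elements of order $4$ and vanishes elsewhere. Each of these two elements is a
product of two involutions of $P$ in four ways. So
$|\overline G:\overline P|\,S(\theta_\sigma)=32$, and
$|\overline G|<8\cdot32\cdot\frac53<500$. Since $8$ divides $|\overline G|$,
the lemma follows from the list in \S3.2.
\end{proof}

\begin{prop}\label{Nine}
If $\dim V>1$, then $\overline G\cong\fA_6$ and $V$ is simple of dimension
$9$.
\end{prop}

\begin{proof}
In both groups of Lemma~\ref{Small}, the normalizers of the two four-subgroups
of $\overline P$ are distinct maximal subgroups isomorphic to $\fS_4$. Let
$M_1$ and $M_2$ be their preimages in $G$. They generate $G$ and contain
$C=RP$. Their index is $7$ if $\overline G\cong\PSL(2,7)$, and $15$ if
$\overline G\cong\fA_6$. Each $M_i$ has a subgroup of index $2$, so
Corollary~\ref{DihedralIndexTwo} gives
$$V\res{M_i}=L_i\oplus\proj\qquad\text{with }\dim L_i=1.$$

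Let $e_i$ be the projection onto $L_i$. The $kG$-endomorphism
$\sum_{g\in[G/M_i]}ge_ig^{-1}$ of $V$ has trace $|G:M_i|\neq0$ in $k$. It is
therefore not nilpotent, and so it is bijective by Fitting's lemma. Hence
\begin{equation}\label{Generate}
V=\sum_{g\in[G/M_i]}gL_i .
\end{equation}
Thus $1<\dim V\leq|G:M_i|$, while $\dim V\equiv1\pmod8$. This forces
$\overline G\cong\fA_6$ and $\dim V=9$.

We claim that every simple quotient $\pi:V\to W$ has dimension at least $8$.
Otherwise $W$ contains no free $kP$-submodule, so it is annihilated by
$\widehat P:=\sum_{u\in P}u$. The $P$-fixed points of $V$ are
$V^P=L_i\oplus\widehat PV$ for $i=1,2$. Therefore
$$\pi(L_1)=\pi(V^P)=\pi(L_2).$$
This space is non-zero by \eqref{Generate}. It is stable under $M_1$ and
$M_2$, and hence under $G$. So $W$ is one-dimensional with
$W\res{M_1}\cong L_1$. By (T1) we get $V\cong W$, a contradiction.

The claim also applies to $V^*$, so every simple submodule of $V$ has
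dimension at least $8$. If $V$ were not simple, it would have dimension at
least $16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We have $TT(G)=K(G)$ by \S3.1. Suppose that $V$ is indecomposable with
$[V]\in TT(G)\setminus X(G)$. By Corollary~\ref{DihedralIndexTwo},
Hypotheses~\ref{Hyp} hold. Proposition~\ref{Nine} shows that
$\overline G\cong\fA_6$ and that $V$ is simple of dimension $9$.
Proposition~\ref{Key} shows that $3[V]\in X(G)$. So the finite abelian group
$TT(G)/X(G)$ has exponent $3$. This proves (a) and (b).
\end{proof}

\end{document}
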